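\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\CT{{\mathcal T}}
\def\CK{{\mathcal K}}
\def\CX{{\mathcal X}}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Thick points of critical branching random walk]{Thick Points and Blowup of Critical Branching Random Walk in Dimensions Two and Four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the largest number of particles that a critical branching random walk, conditioned to survive $n$ generations, places on one site. We treat the two critical cases, namely the $n$th generation on $\Z^2$ and the total occupation on $\Z^4$. In both, the maximum divided by $(\log n)^2$ converges to an explicit constant, and the number of thick sites has an explicit exponent. In the plane this closes the gap between the bounds of order $\log n$ and $(\log n)^2$ obtained by Lalley and Zheng. The lower bound comes from a martingale change of measure and needs only finite variance. We also find the exact condition on the offspring law for the limit to take this value. When it fails, a larger maximum is produced by the mass created at a single branch point.
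\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A critical branching random walk on $\Z^d$ starts from one particle at the origin. Each particle has a random number of children, given by an independent copy of a variable $\xi$ with
\[ E\xi=1,\qquad 0<\sigma^2=\operatorname{Var}\xi<\infty. \]
Each child is displaced from its parent by an independent copy of a step $X$. We assume that $X$ is symmetric, with finite support generating $\Z^d$, and write $\Sigma$ for its covariance matrix. Let $Z_n(x)$ be the number of particles of generation $n$ at $x$, let $Z_n=\sum_xZ_n(x)$, and let $P_n=P(\,\cdot\mid Z_n>0)$. We study, under $P_n$,
\[ M_n=\max_{x\in\Z^2}Z_n(x)\quad(d=2),\qquad\quad M_n=\max_{x\in\Z^4}\sum_{j\ge0}Z_j(x)\quad(d=4). \]
These are the critical cases, in which the occupied sites fail to have positive density only by a logarithmic factor.

For a single planar random walk the corresponding question was raised by Erd\H os and Taylor \cite{et} and answered by Dembo, Peres, Rosen and Zeitouni \cite{dprz}. Lalley and Zheng \cite{lz} took it up for branching random walk with nearest neighbour steps. For $d=2$ they showed that $M_n$ is at least of order $\log n$, and at most of order $(\log n)^2$ if $\xi$ has an exponential tail. This leaves even the order of $M_n$ open, and we know of no later improvement. For $d=4$, Berestycki, Hutchcroft and Jego \cite{bhj} found the dimension of the thick points of critical branching Brownian motion. They carried some of their results over to random walk by a strong coupling. Such a coupling does not resolve single sites, and as far as we know the problem on the lattice has remained open.

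Our aim is to settle both problems, and to decide exactly which offspring laws give the universal answer. Set
\begin{equation}\label{constants}
b=\frac{\kappa\,\sigma^2}{4\pi^{d/2}\sqrt{\det\Sigma}},\qquad
\lambda_*=\sup\{\lambda\ge0:\ Ee^{\lambda\sqrt\xi}<\infty\},
\end{equation}
where $\kappa=2$ if $d=2$ and the walk is bipartite, and $\kappa=1$ otherwise. Let $g_*=\max_xP(X=x)$ when $d=2$. When $d=4$, let $g_*$ be the largest expected number of visits of the walk to a site at times $j\ge1$. We prove that
\[ \frac{M_n}{(\log n)^2}\to\frac{db}{4}\ \text{ in $P_n$-probability}\qquad\text{if and only if}\qquad \lambda_*^2\ge\frac{dg_*}{b}. \]
Under this condition, and for $0<a<db$, the number of sites with at least $a(\log\sqrt n)^2$ particles is $(\sqrt n)^{d-a/b+o(1)}$ (see Theorem \ref{main} in Section \ref{maximum}). For simple random walk the limit is $\sigma^2/(2\pi)$ on $\Z^2$ and $4\sigma^2/\pi^2$ on $\Z^4$. The lower bounds hold for every offspring law of finite variance (see Theorem \ref{lower}). If $P(\xi\ge k)=e^{-(\lambda_*+o(1))\sqrt k}$, then the limit exists on both sides of the threshold, and equals $\frac14\max(db,\,d^2g_*/\lambda_*^2)$.

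The picture of blowup at a single branch point comes from Athreya and Salisbury \cite{as}, who extended the conditionings of Salisbury and Verzani \cite{sv} to super-Brownian motion with a general branching mechanism. They force mass onto given points by a martingale transform, which makes the branching law depend on position, and they compute with a Palm formula indexed by backbone trees. Their construction breaks down for heavy tails. By tempering the large jumps, they trace the breakdown to the mass created at one branch point. Our proof has a similar division. A transform that involves only a bounded function of the family sizes drives particles to a chosen site, and is controlled by backbones with one and two leaves (Theorem \ref{transform}). Once large families are cut off, the exponential moment is dominated by the solution of a quadratic equation, which counts binary backbones (Lemma \ref{expmom} and Theorem \ref{upper}). The only effect of the discarded families on the maximum is that of a single branch point, and this gives the threshold for $\lambda_*$ (Section \ref{explosion}).

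Some other ideas in the proof are also not new. Truncating a second moment by an event that is typical for the transformed measure follows Berestycki \cite{ber}. Imposing the truncation at only finitely many scales follows Kistler \cite{kis}. The reduction to a one-dimensional branching equation on the logarithmic scale appears in Klenke \cite{kle} for $d=2$, and in Le Gall and Merle \cite{lm} and \cite{bhj} for $d=4$. For related work on $\Z^4$ see Le Gall and Lin \cite{lgl} on the number of visited sites, and Angel, Hutchcroft and J\'arai \cite{ahj} on the tail of the local time at a fixed site.

\subsection{Layout of the paper}
Section \ref{preliminaries} puts the two cases into one framework, and proves the estimates on potentials that we need. Lemma \ref{perturbed} serves the lower bound and Lemma \ref{expmom} the upper bound. In Section \ref{particle} we construct the change of measure and describe the transformed particle system. Section \ref{maximum} contains the main theorem. Its proof is in three parts: the lower bound in Section \ref{lowersec}, the upper bound in Section \ref{uppersec}, and the effect of one large family in Section \ref{explosion}.

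\section{Preliminaries}\label{preliminaries}

\subsection{Notation}\label{notation}
Throughout, $d\in\{2,4\}$, $R=\sqrt n$ and $\ell=\log R$. The letters $c,C$ denote positive constants that may change from line to line.

If $d=4$, let $\Lambda=\CT_n=\Z^4$, let $|\cdot|$ be the Euclidean norm, and let $\mu$ be the law of $X$. If $d=2$, we record the generation of a particle as a third coordinate. Thus $\mu$ is the law of $(X,1)$, and $\Lambda$ is the subgroup of $\Z^3$ generated by its support, which has index $\kappa$. In this case put
\[ |(x,t)|=\max(\|x\|,|t|^{1/2}),\qquad \CT_n=\{(x,t)\in\Lambda:\ t=n\}. \]
In both cases $|\cdot|$ is symmetric and satisfies the triangle inequality. A ball of radius $r\ge1$ contains at most $Cr^4$ points of $\Lambda$ and at most $Cr^d$ points of $\CT_n$.

Each particle $u$ now has a position $z_u\in\Lambda$, and a number $\xi_u$ of children. With $L(x)=\#\{u:z_u=x\}$ we have $M_n=\max_{x\in\CT_n}L(x)$. Let
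\[ N_n(a)=\#\{x\in\CT_n:\ L(x)\ge a\ell^2\}. \]
When a target $x$ is fixed, we call $x-z_u$ the \emph{relative position} of $u$.

Write $\br y=\max(|y|,1)$ and $k(y)=\lceil\log\br y\rceil$. The set $\{y\in\Lambda:k(y)=k\}$ is the $k$th \emph{shell}. For $F:\Lambda\to[0,\infty)$ put
\[ F_k=\sum_{k(w)=k}F(w),\qquad \alpha_k(F)=\max_{k(w)=k}\br w^4F(w),\qquad \alpha_j^*(F)=\sum_{k\ge0}e^{-|j-k|}\alpha_k(F). \]
Then $F_k\le C\alpha_k(F)$.

\subsection{Facts about branching processes and random walks}\label{facts}
We use the theorems of Kolmogorov and Yaglom \cite{kns}, and the tail of the total progeny \cite{kol}. For $x\ge0$ and $N\ge1$,
\begin{equation}\label{KY}
nP(Z_n>0)\to\frac2{\sigma^2},\qquad P_n(Z_n>xn)\to e^{-2x/\sigma^2},\qquad P\Big(\sum_jZ_j\ge N\Big)\ge\frac c{\sqrt N}.
\end{equation}
Call an event \emph{negligible} if its probability is $o(1/n)$. Its $P_n$-probability then tends to $0$. If $0\le t=o(n)$, then $Z_n>0$ implies $Z_{n-t}>0$, so \eqref{KY} gives
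\begin{equation}\label{many}
\lim_{\eta\to0}\limsup_{n\to\infty}P_n(Z_{n-t}<\eta n)=0.
\end{equation}

Let $g=\sum_{j\ge1}\mu^{*j}$. Then $g(y)$ is the expected number of strict descendants at the target of a particle with relative position $y$. We have $g=\mu+\mu*g$ and $g_*=\max g$. Put $\beta=2b/\sigma^2$ and $\beta_k=\sum_{k(y)=k}g(y)^2$.

\begin{lemma}\label{green}
For $y,w\in\Lambda$ and $k\ge0$,
\begin{enumerate}
\item[(a)] $g(y)\le C\br y^{-2}$;
\item[(b)] $|g(y-w)-g(y)|\le C\br w\br y^{-3}$ if $|w|\le|y|/2$;
\item[(c)] $\beta_k=\beta+O(e^{-k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\Lambda\setminus\{0\}$ we have $g(y)=g_0(y)+O(|y|^{-3})$, where
\[ g_0(x,t)=\frac{\kappa\, e^{-x\cdot\Sigma^{-1}x/2t}}{2\pi t\sqrt{\det\Sigma}}1_{\{t>0\}}\quad(d=2),\qquad
g_0(y)=\frac{1}{2\pi^2\sqrt{\det\Sigma}\;\,y\cdot\Sigma^{-1}y}\quad(d=4). \]
For $d=4$ this is \cite[Theorem 4.3.1]{ll}. For $d=2$ and $t\ge1$, the local limit theorem \cite[Theorems 2.1.1 and 2.1.3]{ll} bounds the error by $Ct^{-2}(1+\|x\|/\sqrt t)^{-3}+Ct^{-3}$. This suffices when $\|x\|\le Ct$. Otherwise $g=0$ and $g_0$ is exponentially small in $\|x\|$.

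The function $g_0$ is smooth away from the origin. It is homogeneous of degree $-2$ for the dilations $y\mapsto ry$ when $d=4$, and $(x,t)\mapsto(rx,r^2t)$ when $d=2$. This gives (a) and (b). Comparing the sum with an integral gives $\beta_k=\kappa^{-1}\int g_0^2+O(e^{-k})$. The integral is over any fundamental domain for the dilation by $e$. Taking $\{1<t\le e^2\}$ or $\{1<y\cdot\Sigma^{-1}y\le e^2\}$, the main term is $\kappa/(2\pi^{d/2}\sqrt{\det\Sigma})=\beta$.
\end{proof}

\subsection{Potentials}\label{potentials}
The potential of a function of size $\br w^{-4}$ is determined, up to a local error, by the mass lying closer to the origin.

\begin{lemma}\label{conv}
If $F\ge0$, $k(y)=j$ and $\alpha_j^*(F)<\infty$, then
\[ \Big|g*F(y)-g(y)\sum_{k\le j}F_k\Big|\le C\br y^{-2}\alpha_j^*(F). \]
\end{lemma}

\begin{proof}
If $k(w)=k\le j-2$ then $|w|\le|y|/2$. By Lemma \ref{green}(b), replacing $g(y-w)$ by $g(y)$ on that shell costs at most $Ce^{k-j}\br y^{-2}\alpha_k(F)$. A shell $k\ge j-1$ contributes to $g*F(y)$ at most
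\[ C\alpha_k(F)e^{-4k}\sum_{|v|\le4e^k}\br v^{-2}\le C\alpha_k(F)e^{-2k}\le C\br y^{-2}e^{-|j-k|}\alpha_k(F). \]
Finally $g(y)F_k\le C\br y^{-2}\alpha_k(F)$ for $k=j-1$ and $k=j$.
\end{proof}

Given integers $K\ge m\ge4$, set
\begin{equation}\label{V}
s_k=m+(K-k)^+,\qquad V(y)=\frac{2g(y)}{\beta s_{k(y)}}1_{\{k(y)\le K\}}.
\end{equation}
For $F\ge0$ let $UF$ be the increasing limit of the functions $h_0=0$, $h_{i+1}=g*(F+Vh_i)$. It satisfies $UF=g*(F+V\,UF)$. The function $V$ has been chosen so that mass in shell $k$ is amplified by about $(s_k/m)^2$, when seen from outside shell $K$.

\begin{lemma}\label{perturbed}
There are $m_0$ and $C$, depending only on the law of $X$, with the following property. Let $J\ge K\ge m\ge m_0$ and $F\ge0$, and suppose that
\[ H=\sum_{k\ge0}\alpha_k(F)\,s_k^2\,e^{-(k-J)^+/2}<\infty. \]
\begin{enumerate}
\item[(a)] If $k(y)=j\le J$, then $UF(y)\le CHs_j^{-2}\br y^{-2}$.
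\item[(b)] If $F$ vanishes on the shells $k>K$, and $k(y)=j\ge K$, then
\[ \Big|m^2UF(y)-g(y)\sum_ks_k^2F_k\Big|\le C\br y^{-2}\Big(\frac Hm+m^2\alpha^*_j(F)\Big). \]
\end{enumerate}
\end{lemma}

If $F$ vanishes on the shells $k>K$, then $H$ does not depend on $J$, so (a) holds for every $y$.

\begin{proof}
Since $s_j/s_k\le1+|j-k|$ for all $j,k$, we have
\begin{equation}\label{Hsum}
\sum_{j\le J}s_j^2\alpha_j^*(F)\le CH,\qquad \sum_{k\le J}s_k^2F_k\le CH.
\end{equation}
Let $h$ be one of the $h_i$. It is finite on the shells $k\le J$, by Lemma \ref{conv} and because $V$ has finite support. Also $h\le g*(F+Vh)$. Put $f_{-1}=0$ and
\[ f_j=\sum_{k\le j}(F+Vh)_k,\qquad Y=\max_{j\le J}s_j^2f_j,\qquad Y'=\max_{k(y)\le J}s_{k(y)}^2\br y^2h(y). \]
Then $\alpha_k(Vh)\le CY's_k^{-3}$. So by Lemma \ref{conv}, for $k(y)=j\le J$,
\begin{equation}\label{pointwise}
h(y)-g(y)f_j\le C\br y^{-2}e_j,\qquad\text{where } e_j=\alpha_j^*(F)+Y's_j^{-3}.
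\end{equation}
In particular $Y'\le C(Y+H+Y'/m)$.

Now multiply \eqref{pointwise} by $V(y)$ and sum over a shell $j\le K$. By Lemma \ref{green}(c),
\begin{equation}\label{recursion}
f_j-f_{j-1}-F_j-\frac{2f_j}{s_j}\le\frac C{s_j}\,(e_j+e^{-j}f_j).
\end{equation}
Let $p_j=(s_j-1)(s_j-2)$, so that $p_{j-1}=s_j(s_j-1)$ for $1\le j\le K$. Multiply \eqref{recursion} by $s_j(s_j-1)$ and sum. Using \eqref{Hsum} and $\sum_{k\le K}s_k^{-2}\le C/m$, we get for $j\le K$ that
\begin{equation}\label{summed}
p_jf_j-\sum_{k\le j}s_k(s_k-1)F_k\le C\sum_{k\le K}s_k(e_k+e^{-k}f_k)\le\frac Cm(H+Y+Y').
\end{equation}
For $K<j\le J$ we have $f_j=f_K+\sum_{K<k\le j}F_k$ and $s_j=m$. Hence $Y\le CH+C(Y+Y')/m$. If $m_0$ is large, the two inequalities for $Y$ and $Y'$ give $Y+Y'\le CH$. Letting $i\to\infty$ proves (a).

For (b), choose $J\ge j$ and repeat the computation with $h=UF$. Now $h=g*(F+Vh)$, so the left sides of \eqref{pointwise}, \eqref{recursion} and \eqref{summed} obey the same bounds in absolute value. Therefore $m^2f_K=\sum_ks_k^2F_k+O(H/m)$. Since $f_j=f_K$ and $m^2e_j\le m^2\alpha_j^*(F)+CH/m$, (b) follows from \eqref{pointwise}.
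\end{proof}

\subsection{Exponential moments}
In \cite[Lemma 2.4]{as}, following Meir and Moon \cite{mm}, an exponential moment is bounded by comparison with a fixed point equation. We need a version of this comparison that is accurate up to the point where the moment blows up.

\begin{lemma}\label{expmom}
Fix $\epsilon,\eta\in(0,1)$ and put $b'=(1+\epsilon)b$. There is an $A<\infty$ such that the following holds for all large $K$. Let $\theta>0$ and $\theta_0=(1+2\epsilon)\theta$ satisfy $\theta_0b'K\le1-\eta$. For $k(y)=k\le K$ define
\[ \theta_k=\frac{\theta_0}{1-\theta_0b'k},\qquad \bar w(y)=\theta_kg(y)+A\theta^2\br y^{-2}, \]
\[ F(y)=(1+\epsilon)\Big(\theta1_{\{y=0\}}+\frac{\sigma^2}2\bar w(y)^2\Big), \]
and let $F(y)=0$ if $k(y)>K$. Then $g*F(y)\le\bar w(y)$ whenever $k(y)\le K$.
\end{lemma}

\begin{proof}
We have $\theta=O(1/K)$, $\theta_k\le C\theta$ and $\theta_k-\theta_{k-1}=b'\theta_k\theta_{k-1}$. Let $F'$ be the part of $F$ that comes from $\bar w^2$. Once $A\theta\le1$, we have $\alpha_k(F')\le C\theta^2$ with $C$ independent of $A$. So by Lemma \ref{conv} there is an $A_0$, independent of $A$, such that for $k(y)=j\le K$,
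\[ g*F(y)\le g(y)\Big((1+\epsilon)\theta+\sum_{k\le j}F'_k\Big)+A_0\theta^2\br y^{-2}. \]
Take $A=A_0$. By Lemma \ref{green}(c), $F_k'=b'\theta_k^2+O(e^{-k}\theta^2+\theta^3)$. Since $K\theta^3=O(\theta^2)$,
\[ \sum_{k\le j}F_k'=b'\sum_{k=1}^j\theta_k\theta_{k-1}+O(\theta^2)=\theta_j-\theta_0+O(\theta^2). \]
The factor multiplying $g(y)$ is therefore $\theta_j-\epsilon\theta+O(\theta^2)$. This is at most $\theta_j$ for large $K$.
\end{proof}

\section{The branching particle description}\label{particle}

In this section we build, for each target $x$ in a large set, a measure under which $x$ is typically thick. We also bound its density. The construction starts from many particles. The cost of producing them from one ancestor will be paid in Section \ref{lowersec}.

{\bf Roots and targets:}
Fix $0<a<db$, $0<\delta\le1/20$ and an integer $m\ge m_0$. Let $t$ be a large even integer. Put $y_0=(0,t)$ if $d=2$, and $y_0=(\lfloor\sqrt t\rfloor,0,0,0)$ if $d=4$. In both cases $|y_0|\sim\sqrt t$ and $g(y_0)\ge c/t$. Define
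\[ K=\lfloor\log(|y_0|/2)\rfloor,\quad \CX=\{x\in\CT_t:|x-y_0|\le\delta|y_0|\},\quad I=\lceil am^2/g(y_0)\rceil. \]
Then $\CX$ has diameter less than $e^K$, and $|\CX|\ge c_\delta e^{dK}$.

Call a list $\zeta=(\zeta_1,\dots,\zeta_I)$ of points of $\Lambda$ \emph{admissible} if $|\zeta_i|\le\delta|y_0|$ for all $i$. Let $P^\zeta$ be the law of $I$ independent branching random walks started from these points. For $x\in\CX$ write $y_i=x-\zeta_i$. By Lemma \ref{green}(b), for large $t$,
\begin{equation}\label{roots}
K<k(y_i)\le K+2,\qquad \sum_ig(y_i)=am^2(1+O(\delta)),\qquad \sum_i\br{y_i}^{-2}\le Cm^2.
\end{equation}
Here and in the rest of this section, constants without subscripts do not depend on $\delta$, $m$, $t$, $\zeta$, $x$, or on the function $\chi$ defined next.

{\bf Change of measure:}
For a large integer $r$, let
\[ \chi(j)=\frac{j\wedge r-E(\xi\wedge r)}{\operatorname{Cov}(\xi\wedge r,\xi)},\qquad \nu=E\chi(\xi)^2. \]
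This is a bounded function with $E\chi(\xi)=0$ and $E\xi\chi(\xi)=1$. Moreover $\nu\to\sigma^{-2}$ as $r\to\infty$. Take $V$ as in \eqref{V}, with $m$ so large that $V\le1/2$ and $|V\chi|\le1/2$. Define
\[ W_x=\prod_u\big(1+V(x-z_u)\chi(\xi_u)\big). \]
Write $W_x=W_x^{\le k}W_x^{>k}$, splitting the product according to whether $k(x-z_u)\le k$ or not.

{\bf Evolution of the particles:}
Let $Q_x$ be the law of the branching random walk with roots $\zeta$ and step law $\mu$, in which a particle with relative position $y$ has $j$ children with probability
\[ \big(1+V(y)\chi(j)\big)P(\xi=j). \]
The mean of this law is $1+V(y)$, and its second factorial moment is at most $\frac32\sigma^2$.

We explore the particles in breadth-first order, revealing at each step the children of one particle and their positions. After any number of steps, the density of $Q_x$ with respect to $P^\zeta$ is the corresponding partial product in $W_x$.

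{\bf Backbones with one and two leaves:}
The next lemma is a discrete form of the first two cases of the Palm formula in \cite{as}.

\begin{lemma}\label{palm}
Let $F\ge0$, and let $\Phi=\sum_uF(x-z_u)$, summed over one tree whose root has relative position $y$. Then under the branching rule of $Q_x$,
\[ E\Phi=F(y)+(1+V(y))UF(y). \]
If $UF$ is finite and $\tilde F=F^2+(UF)^2$, then $E\Phi^2\le C(\tilde F(y)+U\tilde F(y))$.
\end{lemma}

\begin{proof}
Let $Tf=(1+V)(\mu*f)$. Generation $j$ contributes $T^jF(y)$ to $E\Phi$. Expanding the factors $1+V$ shows that $\mu*\sum_jT^jF=UF$, and the first formula follows.

For the second, group the ordered pairs of particles by their last common ancestor. Suppose this ancestor has relative position $w$. The pair in which both particles equal it contributes $F(w)^2$. The pairs in which exactly one does contribute $2F(w)(1+V(w))UF(w)$ in mean. The remaining pairs descend from two different children, and contribute at most $\frac32\sigma^2UF(w)^2$ in mean. The total is at most $C\tilde F(w)$. Now apply the first formula to $\tilde F$.
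\end{proof}

Take $F$ to be the indicator of the shells $k\le K$. Lemmas \ref{perturbed} and \ref{palm} show that, $Q_x$-almost surely, only finitely many factors of $W_x$ differ from $1$. So the partial products have a finite limit under $Q_x$, and by \cite[Theorem 4.3.5]{dur},
\begin{equation}\label{density}
dQ_x=W_x\,dP^\zeta.
\end{equation}

Given $\epsilon>0$ and an integer $q\ge1$, let $\CK=\{-1\}\cup\{\lfloor iK/q\rfloor:1\le i\le q\}$. Let $G_x$ be the event that
\begin{align}
L(x)&\ge(a-\epsilon)K^2,\label{G1}\\
\log W_x^{>k}&\le\frac ab(K-k)+\epsilon K&&\text{for all }k\in\CK,\label{G2}\\
\sum_{u:\,k(x-z_u)\le k}V(x-z_u)&\le K^4e^{2k}&&\text{for all }0\le k\le K.\label{G3}
\end{align}
Note that $W_x^{>-1}=W_x$.

\begin{theorem}\label{transform}
Given $a$, $\epsilon$ and $q$, one can choose $\chi$, $\delta$ and $m$ so that $Q_x(G_x)\ge1/2$ for all large even $t$, all admissible $\zeta$ and all $x\in\CX$.
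\end{theorem}

\begin{proof}
All probabilities and moments in this proof refer to $Q_x$.

{\bf Step 1: (Means and variances)} We use two kinds of functions $F$. The first is $F=1_{\{0\}}$, with $H_1=K^2$. The second is $F=V^21_{\{k(\cdot)>k\}}$ for $k\in\CK$, with $H_1=K$. The sums of $F(x-z_u)$ over all the particles are then $L(x)$ and
\[ A_k=\sum_{u:\,k(x-z_u)>k}V(x-z_u)^2. \]
For both kinds, in the notation of Lemma \ref{perturbed}, we have $H\le CH_1$, and $m^2\alpha_j^*(F)\le C\le CH_1/m$ for $j\ge K$. Also $F(y_i)=V(y_i)=0$. So by Lemma \ref{palm}, Lemma \ref{perturbed}(b) and \eqref{roots}, the mean of the sum is
\[ \sum_iUF(y_i)=a(1+O(\delta))\sum_js_j^2F_j+O(H_1/m). \]
Here $\sum_js_j^2F_j$ equals $(K+m)^2$ for the first kind. For the second it equals $\sum_{k<j\le K}4\beta_j/\beta^2=4(K-k)/\beta+O(1)$.

By Lemma \ref{perturbed}(a), both $F(y)$ and $UF(y)$ are at most $CH_1s_{k(y)}^{-2}\br y^{-2}$, for every $y$. Thus $\alpha_j(\tilde F)\le CH_1^2s_j^{-4}$ for all $j$. With $J=K+2$, the quantity $H$ for $\tilde F$ is at most $CH_1^2/m$. Another use of Lemma \ref{perturbed}(a) gives
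\[ \tilde F(y_i)+U\tilde F(y_i)\le CH_1^2m^{-3}\br{y_i}^{-2}. \]
The $I$ trees are independent. So by Lemma \ref{palm} and \eqref{roots}, the variance of the sum is at most $CH_1^2/m$.

Fix $\epsilon'\in(0,\epsilon)$, to be specified below, and choose $\chi$ with $\nu\le(1+\epsilon')\sigma^{-2}$. Take $\delta$ small, then $m$ large, then $t$ large. By Chebyshev's inequality, outside an event of probability at most $C(q+2)/(m\epsilon'^2)\le1/4$, we have \eqref{G1} and
\begin{equation}\label{Abound}
A_k\le\frac{4a}\beta(K-k)+\epsilon'K\qquad\text{for all }k\in\CK.
\end{equation}

{\bf Step 2: (The density)} For $|v|\le1/2$ we have $(1+v)\log(1+v)\le v+v^2/2+C|v|^3$. Consider a particle $u$ with $V(x-z_u)=v$. Given the earlier steps of the exploration, $\log(1+v\chi(\xi_u))$ has mean at most $\frac\nu2(1+C_\chi/m)v^2$ and variance at most $C_\chi v^2$.

Subtracting the conditional means from the terms of $\log W_x^{>k}$ leaves a martingale. Its terminal variance is at most $C_\chi EA_k\le C_\chi K$. So with probability tending to $1$,
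\[ \log W_x^{>k}\le\frac\nu2\Big(1+\frac{C_\chi}m\Big)A_k+K^{2/3}\qquad\text{for all }k\in\CK. \]
Recall that $2/(\sigma^2\beta)=1/b$. Together with \eqref{Abound}, this gives \eqref{G2} if $\epsilon'$ was chosen small enough and $m$ is large.

{\bf Step 3: (Particles near the target)} For $F=V1_{\{k(\cdot)\le k\}}$ we have $\alpha_j(F)\le Ce^{2j}/s_j$ when $j\le k$, so $H\le CKe^{2k}$. By Lemma \ref{palm}, Lemma \ref{perturbed}(a) and \eqref{roots}, the left side of \eqref{G3} has mean at most $CKe^{2k}$. By Markov's inequality, \eqref{G3} fails with probability at most $CK^{-2}$.
\end{proof}

\section{The most visited sites}\label{maximum}

Recall $b$ and $\lambda_*$ from \eqref{constants}. An equivalent definition of $\lambda_*$ is
\[ \lambda_*=\liminf_{k\to\infty}\frac{-\log P(\xi\ge k)}{\sqrt k}. \]
With the conventions $1/\infty=0$ and $1/0=\infty$, put
\[ a_*=\max\Big(db,\ \frac{d^2g_*}{\lambda_*^2}\Big). \]

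\begin{theorem}\label{main}
Let $d\in\{2,4\}$ and $\ell=\log\sqrt n$. All limits below are in $P_n$-probability, as $n\to\infty$.
\begin{enumerate}
\item[(a)] $M_n/\ell^2\to db$ if and only if $\lambda_*^2\ge dg_*/b$.
\item[(b)] If $\lambda_*^2\ge dg_*/b$ and $0<a<db$, then $\ell^{-1}\log N_n(a)\to d-a/b$.
\item[(c)] If $-k^{-1/2}\log P(\xi\ge k)$ has a limit in $[0,\infty]$, then $M_n/\ell^2\to a_*$.
\end{enumerate}
\end{theorem}

We prove three separate bounds, and combine them at the end of Section \ref{explosion}.

\subsection{The lower bound}\label{lowersec}
No assumption on the tail of $\xi$ is made here, beyond finite variance.

\begin{theorem}\label{lower}
For $0<a<db$ and $\epsilon>0$,
\[ P_n\big(N_n(a)\ge R^{d-a/b-\epsilon}\big)\to1. \]
\end{theorem}

We first show that one ancestor produces this many thick points with a probability close, on the logarithmic scale, to its survival probability.

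\begin{lemma}\label{oneancestor}
Let $0<\epsilon<a<db$. For all large even $t$, and $\rho=\sqrt t$,
\[ P\Big(\#\{x\in\CT_t:L(x)\ge(a-\epsilon)(\log\rho)^2\}\ge\rho^{d-a/b-\epsilon}\Big)\ge\rho^{-2-\epsilon}. \]
\end{lemma}

\begin{proof}
Apply Theorem \ref{transform} with $\epsilon/4$ in place of $\epsilon$, and with $q\ge8d/\epsilon$. From now on constants may depend on all the parameters except $t$ and $\zeta$. Note that $K=\log\rho+O(1)$.

{\bf Step 1: (A second moment)} Let $\zeta$ be admissible, and put $S=\sum_{x\in\CX}W_x1_{G_x}$. By \eqref{density}, $E^\zeta S\ge|\CX|/2$.

Take $x,x'\in\CX$ and let $j=k(x-x')\le K$. Let $k$ be the largest element of $\CK$ with $k\le j-K/q$, or $k=-1$ if there is none. Then $k\ge j-2K/q-1$. Since $a/b<d$, \eqref{G2} shows that on $G_x$,
\begin{equation}\label{outer}
W_x^{>k}\le C\exp\Big(\frac ab(K-j)+\frac{\epsilon K}2\Big).
\end{equation}

It remains to deal with $W_x^{\le k}W_{x'}$. Write $v_u=V(x-z_u)1_{\{k(x-z_u)\le k\}}$ and $v_u'=V(x'-z_u)$. Under $P^\zeta$, the partial products of
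\[ \prod_u\frac{(1+v_u\chi(\xi_u))(1+v_u'\chi(\xi_u))}{1+\nu v_uv_u'} \]
form a nonnegative martingale in the exploration order. So the full product has mean at most $1$.

If $k=-1$ then every $v_u$ is zero. Otherwise, for large $t$, $v_u\ne0$ implies $|x-z_u|\le|x-x'|/2$, and hence $v_u'\le Ce^{-2j}$. So on $G_x$, by \eqref{G3},
\[ \nu\sum_uv_uv_u'\le CK^4e^{2k-2j}\le CK^4e^{-2K/q}\le1. \]
In either case $E^\zeta(W_x^{\le k}W_{x'};G_x)\le e$.

Given $x$, at most $Ce^{dj}$ points $x'\in\CX$ have $k(x-x')=j$. Using \eqref{outer} and $a/b<d$,
\[ E^\zeta S^2\le C|\CX|e^{\epsilon K/2}\sum_{j=0}^Ke^{dj+(a/b)(K-j)}\le C|\CX|^2e^{\epsilon K/2}. \]
The Paley--Zygmund inequality now gives $P^\zeta(S\ge|\CX|/4)\ge c\rho^{-\epsilon/2}$.

By \eqref{G2} with $k=-1$, each term of $S$ is at most $C\rho^{a/b+\epsilon/4}$. So if $S\ge|\CX|/4$, then $G_x$ occurs for at least $c\rho^{d-a/b-\epsilon/4}$ points $x$. By \eqref{G1}, each of them has $L(x)\ge(a-\epsilon)(\log\rho)^2$ when $t$ is large.

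{\bf Step 2: (Producing the roots)} Start from one particle at the origin, and let $t'=\lfloor\delta't\rfloor$. By Chebyshev's inequality we can choose $\delta'>0$ so that the sum of $t'$ steps with law $\mu$ has norm at most $\delta|y_0|$ with probability at least $3/4$. Since $I\le Ct$, \eqref{KY} gives $P(Z_{t'}\ge2I)\ge c/t$.

Condition on a family tree with $Z_{t'}\ge2I$. The expected fraction of generation $t'$ with $|z_u|>\delta|y_0|$ is at most $1/4$. So with probability at least $1/2$ this fraction is at most $1/2$, and then generation $t'$ contains an admissible list. Apply Step 1 to the descendants of such a list. The event in the lemma thus has probability at least $c\rho^{-2-\epsilon/2}$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose $a'\in(a,db)$, then $\gamma\in(0,1)$, and then $0<\epsilon'<\min(\gamma,a')$, so that
\[ (a'-\epsilon')(1-\gamma)^2>a,\qquad (1-\gamma)\Big(d-\frac{a'}b-\epsilon'\Big)>d-\frac ab-\epsilon. \]
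Let $t=2\lfloor n^{1-\gamma}/2\rfloor$. Apply Lemma \ref{oneancestor}, with $a'$ and $\epsilon'$, to the descendants of each particle of generation $n-t$. Given that generation, these trials are independent. Each succeeds with probability at least $t^{-1-\epsilon'/2}\ge n^{-1+\gamma/2}$. For large $n$, one success implies $N_n(a)\ge R^{d-a/b-\epsilon}$.

For fixed $\eta>0$, the event that $Z_{n-t}\ge\eta n$ and all trials fail has probability at most $\exp(-\eta n^{\gamma/2})$. It is therefore negligible, and \eqref{many} completes the proof.
\end{proof}

\subsection{The upper bound}\label{uppersec}

\begin{theorem}\label{upper}
Suppose $\lambda_*>0$. For $a>0$ and $\epsilon_0>0$,
\[ P_n\big(N_n(a)\ge R^{d(1-a/a_*)+\epsilon_0}\big)\to0. \]
In particular, $P_n(M_n\ge a\ell^2)\to0$ if $a>a_*$.
\end{theorem}

\begin{proof}
Choose $\eta\in(0,1/2)$ and $\epsilon\in(0,1/4)$ with
\begin{equation}\label{choice}
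(1-\eta)(1+4\epsilon)^3\le1-\eta/2,\qquad 4\epsilon+d\eta a/a_*<\epsilon_0.
\end{equation}
Put
\[ \theta=\frac{d(1-\eta)}{a_*\ell},\qquad K=\lceil\log(2R^{1+2\epsilon})\rceil,\qquad \lambda=d\sqrt{g_*/a_*}. \]
Then $\lambda\le\lambda_*$. Since $a_*\ge db$, Lemma \ref{expmom} applies for large $n$, with $\eta/2$ in place of $\eta$. Let $\theta_k$, $\bar w$ and $F$ be as in that lemma.

For $k\le\sqrt K$ we have $\theta_k=\theta_0(1+o(1))$, while $\bar w(y)\le C\theta\br y^{-2}$ on all the shells $k\le K$. Hence
\begin{equation}\label{wmax}
\max\bar w\le(1+2\epsilon)\theta g_*(1+o(1)).
\end{equation}

{\bf Step 1: (Cutting off large families)} Let $j_1=((1+4\epsilon)d\ell/\lambda)^2$ and $j_2=(8\ell/\lambda)^2$. Define $j(y)=j_1$ if $|y|\le r_0$, and $j(y)=j_2$ otherwise. If the constant $r_0$ is large enough, then for large $n$,
\begin{equation}\label{cutoff}
\bar w(y)\sqrt{j(y)}\le(1-\eta/2)\lambda\qquad\text{whenever }k(y)\le K.
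\end{equation}
For $|y|\le r_0$ this follows from \eqref{wmax} and \eqref{choice}, because $d^2g_*/a_*=\lambda^2$. For $|y|>r_0$ the left side is at most $Cr_0^{-2}$.

Given a target $x$, prune the tree as follows. Delete every particle whose relative position $y$ has $k(y)>K$. Delete all the children of any particle that has more than $j(y)$ of them. Descendants of deleted particles are also deleted. Let $\tilde L(x)$ be the number of remaining particles at $x$.

For large $k$ we have $P(\xi\ge k)\le e^{-(1-\epsilon)\lambda\sqrt k}$. So $P(\xi>j_1)\le R^{-d(1+2\epsilon)}$ and $P(\xi>j_2)\le R^{-6}$. Each generation has mean size $1$. Consequently each of the following events is negligible.
\begin{itemize}
\item The tree survives beyond generation $n^{1+\epsilon}$. This follows from \eqref{KY}.
\item A particle of generation at most $n^{1+\epsilon}$ has $|z_u|>R^{1+2\epsilon}$. By Hoeffding's inequality, the probability is at most $Cn^{1+\epsilon}\exp(-cR^{2\epsilon})$.
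\item A particle of generation at most $n^{1+\epsilon}$ has more than $j_2$ children.
\item A particle of generation at most $n^{1+\epsilon}$, within distance $r_0$ of $\CT_n$, has more than $j_1$ children. For $d=4$ the probability is at most $CR^{2+2\epsilon}R^{-4-8\epsilon}$. For $d=2$ at most $2r_0^2+1$ generations are involved, and it is at most $CR^{-2-4\epsilon}$.
\end{itemize}
Outside these events, $L(x)=\tilde L(x)$ for all $x\in\CT_n$ with $|x|\le R^{1+2\epsilon}$, and $L(x)=0$ for all other $x\in\CT_n$.

{\bf Step 2: (Only binary branching remains)} Let $k(y)\le K$, let $\tilde\xi=\xi1_{\{\xi\le j(y)\}}$, and let $0\le w\le\bar w(y)$. Taylor's formula and $E\tilde\xi\le1$ give
\[ E(1+w)^{\tilde\xi}\le1+w+w^2E\Big[\binom\xi2e^{\bar w(y)\xi};\ \xi\le j(y)\Big]. \]
On $\{\xi\le j(y)\}$, \eqref{cutoff} gives $\bar w(y)\xi\le(1-\eta/2)\lambda\sqrt\xi$. Since $\lambda\le\lambda_*$, the variable $\xi^2e^{(1-\eta/2)\lambda\sqrt\xi}$ is integrable. Also $\max\bar w\to0$. By dominated convergence, the last expectation is at most $\sigma^2/2+o(1)$, uniformly in $y$. So for large $n$,
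\begin{equation}\label{onestep}
e^{\theta1_{\{y=0\}}}E(1+w)^{\tilde\xi}-1\le w+F(y).
\end{equation}

Consider a pruned tree whose root has relative position $y$. Let $v_i(y)=Ee^{\theta N}-1$, where $N$ counts its particles at the target in generations less than $i$. Then $v_0=0$, and $v_{i+1}(y)=0$ if $k(y)>K$. If $k(y)\le K$, then $v_{i+1}(y)$ is the left side of \eqref{onestep} with $w=\mu*v_i(y)$.

We claim that $\mu*v_i\le g*F$ for all $i$. If this holds for $i$, then Lemma \ref{expmom} allows us to use \eqref{onestep}, and so $v_{i+1}\le g*F+F$ everywhere. Then $\mu*v_{i+1}\le(\mu*g+\mu)*F=g*F$, which proves the claim. Letting $i\to\infty$, we obtain
\[ Ee^{\theta\tilde L(x)}-1\le\bar w(x)+F(x)\le C\br x^{-2}\qquad\text{for }|x|\le R^{1+2\epsilon}. \]

{\bf Step 3: (Counting)} The sum of $\br x^{-2}$ over $x\in\CT_n$ with $|x|\le R^{1+2\epsilon}$ is at most $CR^{d-2+4\epsilon}$. For $d=2$ this uses $|x|\ge R$ on $\CT_n$. By Markov's inequality and \eqref{KY}, the $P_n$-expected number of such $x$ with $\tilde L(x)\ge a\ell^2$ is at most
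\[ \frac{CR^2\,R^{d-2+4\epsilon}}{e^{\theta a\ell^2}-1}\le CR^{\,d+4\epsilon-d(1-\eta)a/a_*}. \]
The first assertion now follows from Step 1, \eqref{choice} and Markov's inequality. For the second, choose $\epsilon_0$ so that $d(1-a/a_*)+\epsilon_0<0$.
\end{proof}

\subsection{Explosion of mass at one branch point}\label{explosion}

The second term in $a_*$ entered the last proof only through the cutoff \eqref{cutoff}. We now show that a single family attains it. This is the counterpart of the blowup found in \cite[Section 4.4]{as}.

\begin{theorem}\label{bigfamily}
Suppose $\lambda_*<\infty$ and $0<a<d^2g_*/\lambda_*^2$. Then $P_n(M_n\ge a\ell^2)\to1$ along a subsequence. If $-k^{-1/2}\log P(\xi\ge k)$ converges, this holds along the full sequence.
\end{theorem}

\begin{proof}
Choose $\lambda>\lambda_*$ and $\epsilon\in(0,1)$ with $(1-\epsilon)^3d^2g_*/\lambda^2>a$. Let $k=\lfloor((1-\epsilon)d\ell/\lambda)^2\rfloor$. As $n$ varies, $k$ takes every large integer value. So for infinitely many $n$,
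\begin{equation}\label{tail}
P(\xi\ge k)\ge e^{-\lambda\sqrt k}\ge n^{-(1-\epsilon)d/2}.
\end{equation}
Under the additional assumption, \eqref{tail} holds for all large $n$. We consider only those $n$ for which it holds.

Choose $y_*$ with $g(y_*)=g_*$. For $d=2$ we can take its last coordinate to be $1$. Each child of a particle $u$, together with its descendants, places a random number of particles at $z_u+y_*$. These numbers are independent, identically distributed and nonnegative, with mean $g_*$. Call $u$ \emph{deficient} if $\xi_u\ge k$ and the first $k$ of these numbers add up to less than $(1-\epsilon)g_*k$. By Chernoff's bound this has probability at most $e^{-ck}\le e^{-c'\ell^2}$. So the event that some particle of generation at most $n^2$ is deficient is negligible.

For large $n$ we have $(1-\epsilon)g_*k\ge a\ell^2$. It is therefore enough to find, with $P_n$-probability tending to $1$, a particle $u$ of generation at most $n^2$ with $\xi_u\ge k$ and $z_u+y_*\in\CT_n$.

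If $d=2$ we look in generation $n-1$. By \eqref{tail}, the event that $Z_{n-1}\ge\eta n$ and no particle of that generation has at least $k$ children has probability at most $\exp(-\eta n^\epsilon)$. Now use \eqref{many}.

If $d=4$, let $N=\lceil n^{2-\epsilon}\rceil$. By \eqref{KY}, the event that $Z_n\ge\eta n$ and the tree has fewer than $N$ particles has probability at most $(1-cN^{-1/2})^{\eta n}$, and is negligible. So by \eqref{many} the tree has at least $N$ particles with $P_n$-probability tending to $1$. Under $P$, the family sizes listed in breadth-first order are an initial segment of a sequence of independent copies of $\xi$. By \eqref{tail}, the probability that the first $N$ terms of this sequence are all less than $k$ is at most $\exp(-n^\epsilon)$. The first $N$ particles belong to generations at most $n^2$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
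Theorem \ref{lower} shows that $P_n(M_n\ge a\ell^2)\to1$ for every $a<db$. If $\lambda_*^2\ge dg_*/b$ then $a_*=db$. In that case Theorems \ref{lower} and \ref{upper} give both the convergence in (a) and part (b). If $\lambda_*^2<dg_*/b$, then Theorem \ref{bigfamily} applies with some $a>db$, so $M_n/\ell^2$ does not converge to $db$. For (c), the lower bound comes from Theorems \ref{lower} and \ref{bigfamily}. The upper bound, which is needed only when $\lambda_*>0$, comes from Theorem \ref{upper}.
\end{proof}

We end with the constants for simple random walk. In both examples we assume that $-k^{-1/2}\log P(\xi\ge k)\to\lambda_*$. This includes every law with an exponential moment, for which $\lambda_*=\infty$.

\begin{example}
On $\Z^2$ we have $\kappa=2$, $\sqrt{\det\Sigma}=1/2$ and $g_*=1/4$. So in $P_n$-probability,
\[ \frac{\max_xZ_n(x)}{(\log n)^2}\to\max\Big(\frac{\sigma^2}{2\pi},\ \frac1{4\lambda_*^2}\Big). \]
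\end{example}

\begin{example}
On $\Z^4$ we have $\sqrt{\det\Sigma}=1/16$, and $g_*$ is the expected number of returns of the walk to the origin. So in $P_n$-probability,
\[ \frac{\max_x\sum_jZ_j(x)}{(\log n)^2}\to\max\Big(\frac{4\sigma^2}{\pi^2},\ \frac{4g_*}{\lambda_*^2}\Big). \]
\end{example}

In each example the first term is produced by binary branching spread over all scales, and depends on $\xi$ only through its variance. The second is produced at one branch point, and depends on $\xi$ only through its tail.

\end{document}
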